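\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\bl}{d_{\mathrm{BL}}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Optimal Simulation of L\'evy Extrema]
{Optimal Simulation of the Extrema of L\'evy Processes from Their Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
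We prove that the stick-breaking approximation of the position, the supremum
and the time of the supremum converges in total variation for every L\'evy
process. A self-stopping version, which halts for all processes of infinite
variation among others, has error at most $160(2/3)^n$ after $n$ extra
increments, whatever the process. We also prove that geometric convergence
cannot be beaten. An adaptive algorithm that sees only increments, and samples
the supremum of every symmetric L\'evy process within distance $\ve$, needs of
order $\log(1/\ve)$ increments on average, even in the bounded Lipschitz
metric. Finally, no such algorithm is exact, even if its expected running time
may be infinite.
\end{abstract}
\keywords{random variate generation; L\'evy process; supremum; stick-breaking;
total variation; perfect simulation; query complexity}
\maketitle

\section{Introduction}

This paper determines how many increments of a L\'evy process have to be sampled
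in order to simulate its supremum. The upper bound, Theorem~\ref{thm:tv}, is a
total variation estimate for the stick-breaking approximation of~\cite{GMU22},
with constants that are the same for all L\'evy processes.
Theorem~\ref{thm:lower} gives a matching lower bound and
Theorem~\ref{thm:exact} shows that the error cannot be reduced to zero.

Let $X$ be a real L\'evy process. Since none of our constants depend on $X$, we
may take the time horizon to be $1$. Put $\ov X_t=\sup_{s\le t}X_s$,
$\tau=\inf\{t:\max\{X_{t-},X_t\}=\ov X_1\}$ and $\chi=(X_1,\ov X_1,\tau)$. Let
$U_1,U_2,\ldots$ be i.i.d.\ uniform on $(0,1)$ and independent of $X$. Define
$L_0=1$ and
\[
L_k=U_1\cdots U_k,\qquad \ell_k=L_{k-1}-L_k,\qquad \xi_k=X_{L_{k-1}}-X_{L_k}.
\]
We call $(\ell_k,\xi_k)$ the $k$-th \emph{stick}. With
$\Phi(t,x)=(x,x^+,t1_{\{x>0\}})$, set
\begin{equation}\label{eq:chin}
\chi_n=\sum_{k=1}^n\Phi(\ell_k,\xi_k)+\Phi(L_n,X_{L_n}),\qquad
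\chi_\infty=\sum_{k=1}^\infty\Phi(\ell_k,\xi_k).
\end{equation}
Then $\chi_n\to\chi_\infty$ a.s., and $\chi_\infty\overset{d}{=}\chi$ for every
L\'evy process by~\cite{PU12} and~\cite[Thm~1]{GM22}. Let
\[
N=\inf\{k\ge2:1_{\{\xi_k>0\}}\ne1_{\{\xi_1>0\}}\}\in\{2,3,\ldots,\infty\}
\]
be the number of sticks needed to see both signs. We write
$\tv(Y,Y')=\sup_A|\P(Y\in A)-\P(Y'\in A)|$.

\begin{thm}\label{thm:tv}
Let $X$ be any L\'evy process and $n\ge0$.\\
{\normalfont(a)} We have $\tv(\chi_{2N+n},\chi)\le160\,(2/3)^n$.\\
{\normalfont(b)} For $2\le m\le n$ we have
$\tv(\chi_n,\chi)\le\P(m<N<\infty)+270\,(2/3)^{n-m}$. In particular,
$\chi_n$ converges to $\chi$ in total variation.\\
{\normalfont(c)} If $X$ is symmetric and not compound Poisson, then
$\tv(\chi_n,\chi)\le1700\,(2/3)^n$. For the first two coordinates of $\chi_n$
and $\chi$, this bound holds for every symmetric $X$.
\end{thm}

There are no assumptions on moments, scaling or smoothness. The marginals of $X$
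may be discrete or singular. The base $2/3$ in~(c) is attained by Brownian motion
(see Remark~\ref{rem:sharp} below).

The vector $\chi$ determines barrier and lookback payoffs, ruin events and
drawdowns. Its law is rarely explicit, whereas the increments of $X$ are often
easy to sample. Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo used the series
in~\eqref{eq:chin} to simulate $\ov X_1$ exactly for stable
processes~\cite{GMU19}. For general processes, using only increments, they
obtained an error in $L^p$ that is geometric in the cost~\cite{GMU22}. This
leaves open whether increments suffice for exact simulation in general and, if
they do not, how close to an exact sample one can get at a given cost. We answer
both questions.

\subsection{Simulation Algorithm and Its Optimality}
Algorithm~\ref{alg} samples $\chi_{2N+n}$ using $2N+n+1$ increments. By
Theorem~\ref{thm:tv}(a), its output can be coupled so that it \emph{equals} an
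exact sample of $\chi$ with probability at least $1-\ve$.

\begin{algorithm}[ht]
\caption{Sampling $\chi$ within total variation distance $\ve\in(0,1)$}\label{alg}
\begin{algorithmic}[1]
\State Put $n:=\lceil\log(160/\ve)/\log(3/2)\rceil$
\State Sample $(\ell_k,\xi_k)$ for $k=1,2,\ldots$ until $N$ is observed
\State Sample $(\ell_k,\xi_k)$ for $k=N+1,\ldots,2N+n$
\State Sample an independent increment $\zeta$ of $X$ over the time $L_{2N+n}$
\State \Return $\sum_{k\le2N+n}\Phi(\ell_k,\xi_k)+\Phi(L_{2N+n},\zeta)$
\end{algorithmic}
\end{algorithm}

On $\{N=\infty\}$, the second coordinate of $\chi_\infty$ is either zero or equal
to the first. Since $\ov X_1-X_1\overset{d}{=}-\inf_{s\le1}X_s$, the algorithm
halts a.s.\ if $0$ is regular for both open half-lines. This covers all processes
of infinite variation~\cite[Thm~47.1]{Sato}. The overhead $2N$ does not depend on
$\ve$. If $X$ is symmetric and not compound Poisson, then $\E N=3$, so that
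$\ve=10^{-12}$ costs $88$ increments on average for every such process. Some
condition for halting is unavoidable (see Remark~\ref{rem:halt} below).

To state the lower bounds, we define an \emph{increment algorithm}. It has a
random seed, but is not told the law of $X$. At step $i$ it either chooses a time
$t_i>0$ and receives a fresh sample $x_i$ from the law of $X_{t_i}$, or halts and
returns a real number $\Xi$. All choices are arbitrary Borel functions of the
seed and the previous answers. The cost is the number $K$ of increments
requested, and all other computation is free. Let
\[
\bl(Y,Y')=\sup\{|\E f(Y)-\E f(Y')|:|f|\le1,\ f\text{ is $1$-Lipschitz}\}.
\]
This distance is at most $2\tv$ and at most every $L^p$-Wasserstein distance,
$p\ge1$.

\begin{thm}\label{thm:lower}
There exist $c>0$ and symmetric L\'evy processes $X^{(0)},X^{(1)},\ldots$, of
infinite activity and with jumps bounded by one, such that the following holds
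for all $\ve\in(0,1)$. If an increment algorithm halts a.s.\ and satisfies
$\bl(\Xi,\ov X_1)\le\ve$ for each $X=X^{(j)}$, then for $X=X^{(0)}$ its cost
satisfies
\[
\E K\ge c\log(1/\ve)-1.
\]
\end{thm}

By Theorems~\ref{thm:tv}(c) and~\ref{thm:lower}, the optimal cost of sampling the
supremum of an arbitrary symmetric L\'evy process is of order $\log(1/\ve)$. The
order is the same for $\tv$ and $\bl$, and for deterministic and expected cost.
Theorem~\ref{thm:lower} also excludes exact algorithms of finite expected cost,
and in fact more is true.

\begin{thm}\label{thm:exact}
No increment algorithm halts a.s.\ and satisfies $\Xi\overset{d}{=}\ov X_1$ for
every symmetric L\'evy process $X$.
\end{thm}

Theorems~\ref{thm:lower} and~\ref{thm:exact} do not restrict algorithms that use
further information, such as the L\'evy triplet or a sampler of bridges. They show
that exact simulation requires such information. The algorithm of~\cite{GMU19},
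for instance, uses the scaling property and evaluates stable distribution
functions. We do not know the optimal constant in front of $\log(1/\ve)$.

\subsection{Related literature}
The closest work is~\cite{GMU22}, which introduced $\chi_n$. Earlier schemes, such
as the random walk skeleton~\cite{AGP95} and Wiener--Hopf Monte
Carlo~\cite{KKPS11}, converge polynomially in the cost. The bounds
of~\cite{GMU22} control the size of $\chi_\infty-\chi_n$, with constants depending
on the triplet. This difference is typically nonzero with probability one, so it
gives no information on total variation. For barrier payoffs,
\cite[Prop.~3]{GMU22} assumes that the distribution function of $\ov X_1$ is
H\"older continuous at the barrier. In the Lipschitz case it obtains the rate
$2^{-n/2}$ for finite variation and $2^{-n/3}$ in the presence of a Brownian
component. For symmetric processes, Theorem~\ref{thm:tv}(c) removes the assumption
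and improves both rates (see Corollary~\ref{cor:barrier}). The exact and
$\ve$-strong algorithms of~\cite{GMU19,GMU20} concern stable processes and their
meanders.

The proof of Theorem~\ref{thm:tv} replaces smoothness by the weak correlation
between a sum of i.i.d.\ terms and any one of them. The inequality we need,
Lemma~\ref{lem:var}, is the simplest case of the maximal correlation theorem of
Dembo, Kagan and Shepp~\cite{DKS01}. Lemma~\ref{lem:sign} is an averaged relative,
with absolute constants, of the $O(n^{-1/2})$ bound on level crossing
probabilities in~\cite{SW07}. Convergence in total variation of the normalised
maximum of a random walk with finite variance was studied in~\cite{BCK15}.

We know of no earlier lower bound for increment algorithms that sample
$\ov X_1$. The proof of Theorem~\ref{thm:lower} sums two-point comparisons, as in
the methods of Le Cam and Assouad~\cite[Ch.~2]{Tsy09}. Impossibility results for
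other black-box simulation problems appear in~\cite{AGT92,KO94,JT15}. Replacing a
diffuse law by the empirical law of a large hidden sample, as we do in the proof
of Theorem~\ref{thm:exact}, is a familiar device in distribution testing.

Sections~\ref{sec:tv}, \ref{sec:lower} and~\ref{sec:exact} prove
Theorems~\ref{thm:tv}, \ref{thm:lower} and~\ref{thm:exact}, respectively.
Section~\ref{sec:app} gives two applications. Appendix~\ref{app} collects the
classical facts used in Section~\ref{sec:lower}.

\section{Convergence in Total Variation}\label{sec:tv}

The vectors $\chi_n$ and $\chi_{n+1}$ differ only in the rule that assigns two
short increments to the part of the path before the supremum or to the part after
it. The idea is to merge these increments into two long sticks of opposite signs.
We show that the merged sticks have almost the same law under any rule. This
requires two preliminary estimates.

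\begin{lem}\label{lem:var}
Let $Z_1,\ldots,Z_m$ be i.i.d.\ random vectors, independent of a random vector
$Z'$. If $G=g(Z_1+\cdots+Z_m+Z')$ for a measurable $g$ with values in $[0,1]$,
then $\Var(\E[G|Z_1])\le1/(4m)$.
\end{lem}

\begin{proof}
The variables $G_i=\E[G|Z_i]-\E G$ are orthogonal and identically distributed, and
$\E[(G-\E G)G_i]=\E G_i^2$. Bessel's inequality gives
$m\E G_1^2\le\Var G\le1/4$.
\end{proof}

Let $w$ be a bounded monotone probability density on an interval $(0,c)$, extended
by zero to $\R$. Its total variation is $2\|w\|_\infty$. Hence $w(\cdot-t)-w$ has
integral zero and $L^1$ norm at most $2t\|w\|_\infty$. For any measurable $\Gamma$
with values in $[0,1]$, it follows that
\begin{equation}\label{eq:shift}
\bigg|\int_0^cw(u)\big(\Gamma(u+t)-\Gamma(u)\big)du\bigg|\le t\|w\|_\infty,
\qquad t\ge0.
\end{equation}

\begin{lem}\label{lem:sign}
Let $\gamma(u,t)=\P(1_{\{X_u>0\}}\ne1_{\{X_{u+t}>0\}})$. For every L\'evy process
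and $t>0$,
\[
\int_0^cw(u)\gamma(u,t)\,du\le\sqrt t\int_0^cw(u)u^{-1/2}du+t\|w\|_\infty.
\]
\end{lem}

\begin{proof}
Let $\zeta$ have the law of $X_t$ and fix a median $z$ of $\zeta$. For $u>0$, the
function $H(x)=\P(X_u+x>0)$ is non-decreasing, so $H(z)$ is a median of
$H(\zeta)$. In law, $X_u$ is a sum of $\lfloor u/t\rfloor$ independent copies of
$\zeta$ and an independent remainder. Since a median minimises the mean absolute
deviation, Lemma~\ref{lem:var} with $m=1+\lfloor u/t\rfloor$ yields
\begin{equation}\label{eq:median}
\E|H(\zeta)-H(z)|\le\E|H(\zeta)-\E H(\zeta)|\le\tfrac12\sqrt{t/u}.
\end{equation}
The probabilities of an upward and of a downward crossing are
\begin{align*}
\gamma_+(u)&=\P(X_u\le0<X_{u+t})=\E(H(\zeta)-H(0))^+,\\
\gamma_-(u)&=\P(X_{u+t}\le0<X_u)=\E(H(0)-H(\zeta))^+.
\end{align*}
With $\rho(u)=\P(X_u>0)$, we have $\gamma_+(u)-\gamma_-(u)=\rho(u+t)-\rho(u)$.
If $z\le0$, then $H(z)\le H(0)$ and~\eqref{eq:median} bounds $\gamma_+(u)$, so
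\[
\gamma(u,t)\le\sqrt{t/u}-\big(\rho(u+t)-\rho(u)\big).
\]
If $z>0$, then~\eqref{eq:median} bounds $\gamma_-(u)$, and the same inequality
holds with the sign of the last term reversed. As $z$ does not depend on $u$, the
claim follows from~\eqref{eq:shift} with $\Gamma=\rho$.
\end{proof}

We now make the merging precise. Fix $t_1,t_2>0$ and put $\eta=t_1+t_2$. For
$u\in(0,c)$, let $A_u,A'_u,\zeta_1,\zeta_2$ be independent, with the laws of
$X_u,X_{c-u},X_{t_1},X_{t_2}$. For $J\subseteq\{1,2\}$ write
$t_J=\sum_{i\in J}t_i$ and $\zeta_J=\sum_{i\in J}\zeta_i$. A \emph{rule} is a
random subset $I$ of $\{1,2\}$ that is a measurable function of
$(\zeta_1,\zeta_2)$. Given a measurable $F:\R^3\to[0,1]$, define
\[
Q(I)=\int_0^cw(u)\,
\E\big[F(u+t_I,A_u+\zeta_I,A'_u+\zeta_{I^c});\,A_u>0\ge A'_u\big]du.
\]

\begin{lem}\label{lem:merge}
Let $\beta=\int_0^cw(u)(u^{-1/2}+(c-u)^{-1/2})du$. Any two rules $I$ and $I'$
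satisfy
\[
|Q(I)-Q(I')|\le7\beta\sqrt\eta+10\eta\|w\|_\infty.
\]
\end{lem}

\begin{proof}
Put $G(v,x,y)=F(v,x,y)1_{\{x>0\ge y\}}$. For $v\in[0,c+\eta]$, let
$\Gamma(v)=\E G(v,X_v,X'_{c+\eta-v})$, where $X'$ is an independent copy of $X$.
We compare $Q(I)$ in three steps with $\int_0^cw(u)\Gamma(u)du$, which does not
depend on the rule.

First we impose the sign conditions on the merged increments instead of on
$A_u,A'_u$. Let $G_J(u)=G(u+t_J,A_u+\zeta_J,A'_u+\zeta_{J^c})$. The expectation in
$Q(I)$ differs from $\E G_I(u)$ by at most
$\sum_{J\ne\emptyset}(\gamma(u,t_J)+\gamma(c-u,t_J))$. Note that
$\sum_J\sqrt{t_J}\le(1+\sqrt2)\sqrt\eta$ and $\sum_Jt_J=2\eta$. Applying
Lemma~\ref{lem:sign} to $w$ and to $w(c-\cdot)$, we get
\begin{equation}\label{eq:step1}
\bigg|Q(I)-\int_0^cw(u)\E G_I(u)du\bigg|
\le(1+\sqrt2)\beta\sqrt\eta+4\eta\|w\|_\infty.
\end{equation}

Next we decouple the rule from the merged increments. Fix $u$ and $J$, and put
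$u_*=\min\{u,c-u\}$ and $Z_1=(\zeta_J,\zeta_{J^c})$. In law, $(A_u,A'_u)$ is a sum
of $\lfloor u_*/\eta\rfloor$ independent copies of $Z_1$ and an independent
remainder. Since $\E[G_J(u)|\zeta_1,\zeta_2]=\E[G_J(u)|Z_1]$,
Lemma~\ref{lem:var} bounds the variance of this variable by $\eta/(4u_*)$. Its
mean is $\Gamma(u+t_J)$. With $p_J=\P(I=J)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:step2}
\bigg|\E G_I(u)-\sum_Jp_J\Gamma(u+t_J)\bigg|
\le\sum_J\sqrt{p_J}\,\sqrt{\frac{\eta}{4u_*}}\le\sqrt{\frac\eta{u_*}},
\end{equation}
because there are four sets $J$. The integral of this bound against $w$ is at most
$\beta\sqrt\eta$.

Finally, by~\eqref{eq:shift}, replacing each $\Gamma(u+t_J)$ by $\Gamma(u)$ changes
the integral by at most $\eta\|w\|_\infty$. Together
with~\eqref{eq:step1}--\eqref{eq:step2}, this shows that $Q(I)$ is within
$(2+\sqrt2)\beta\sqrt\eta+5\eta\|w\|_\infty$ of $\int_0^cw(u)\Gamma(u)du$. The same
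is true of $Q(I')$.
\end{proof}

For $k\ge2$ define the events $E_k^+=\{\xi_i>0\text{ for all }i\le k-2\}$ and
$E_k^-=\{\xi_i\le0\text{ for all }i\le k-2\}$, and put
$\pi_k=\P(E_k^+)+\P(E_k^-)$. Then $\pi_2=2$ and $\pi_k\le1$ for $k\ge3$.

\begin{prop}\label{prop:main}
For $2\le k\le n$ and any measurable $f:\R^3\to[0,1]$,
\[
\big|\E[f(\chi_n)-f(\chi_\infty);N=k]\big|\le90\,\pi_k(2/3)^{n-k}.
\]
\end{prop}

\begin{proof}
The event $\{N=k\}$ is the disjoint union of $E_k^+\cap\{\xi_{k-1}>0\ge\xi_k\}$ and
$E_k^-\cap\{\xi_k>0\ge\xi_{k-1}\}$. Let $\mathcal H$ be generated by the variables
$L_i$ with $i\le n+1$, $i\ne k-1$, and the variables $\xi_i$ with $i\le n$,
$i\notin\{k-1,k\}$. Then $E_k^\pm\in\mathcal H$. The Markov chain $(L_i)$ has
transition density $x^{-1}1_{\{0<y<x\}}$. Hence, given $\mathcal H$, the length
$\ell_{k-1}$ has the monotone density
\[
w(u)=\frac1{(L_{k-2}-u)\log(L_{k-2}/L_k)},\qquad0<u<c:=L_{k-2}-L_k,
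\]
and $\ell_k=c-\ell_{k-1}$. Put $t_1=\ell_{n+1}$, $t_2=L_{n+1}$,
$\zeta_1=\xi_{n+1}$ and $\zeta_2=X_{L_{n+1}}$, so that $\eta=L_n$. Given
$\mathcal H$ and $\ell_{k-1}=u$, the vector $(\xi_{k-1},\xi_k,\zeta_1,\zeta_2)$ has
the law of $(A_u,A'_u,\zeta_1,\zeta_2)$ above. Define
\[
F(v,x,y)=f\bigg((x+y,x,v)+\sum_{i\le n,\ i\notin\{k-1,k\}}\Phi(\ell_i,\xi_i)\bigg).
\]
Let $I=\{i:\zeta_i>0\}$, and let $I'=\{1,2\}$ if $\zeta_1+\zeta_2>0$ and
$I'=\emptyset$ otherwise. By~\eqref{eq:chin},
\[
\E\big[(f(\chi_{n+1})-f(\chi_n))1_{\{\xi_{k-1}>0\ge\xi_k\}}\big|\mathcal H\big]
=Q(I)-Q(I').
\]
The same identity holds for the event $\{\xi_k>0\ge\xi_{k-1}\}$ with $w$ replaced
by $w(c-\cdot)$. This changes neither $\beta$ nor $\|w\|_\infty$.

It remains to average the bound of Lemma~\ref{lem:merge}. By scaling,
$\beta\sqrt\eta$ and $\eta\|w\|_\infty$ are functions of $U_{k-1},\ldots,U_n$, so
they are independent of $E_k^\pm$. Since $\E\sqrt{U_1}=2/3$ and
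$\E\sqrt{U_1/(1-U_1)}=\pi/2$,
\[
\E[\beta\sqrt\eta]
=\E\bigg[\sqrt{\frac{L_n}{L_k}}
\bigg(\sqrt{\frac{U_{k-1}U_k}{1-U_{k-1}}}+\sqrt{\frac{U_k}{1-U_k}}\bigg)\bigg]
=\frac{5\pi}6\Big(\frac23\Big)^{n-k}.
\]
The variable $\log(L_{k-2}/L_k)$ has density $xe^{-x}$, so its reciprocal has mean
one and $\E[\eta\|w\|_\infty]=\E[L_n/L_k]=2^{k-n}$. As $35\pi/6+10<30$, we obtain
\[
\big|\E[f(\chi_{n+1})-f(\chi_n);N=k]\big|\le30\,\pi_k(2/3)^{n-k}.
\]
This bound is uniform in $f$ and summable in $n$. Thus the measures
$\P(\chi_n\in\cdot\,,N=k)$ converge in total variation. Their limit is
$\P(\chi_\infty\in\cdot\,,N=k)$ because $\chi_n\to\chi_\infty$ a.s. Summing the
geometric series completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
On $\{N=\infty\}$, either all $\xi_k$ are positive or none is. Since
$X_{L_n}=\sum_{k>n}\xi_k$, on this event $\chi_n=\chi_\infty$ for all $n$. So only
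finite values of $N$ contribute to the error.

(a) Apply Proposition~\ref{prop:main} with $2k+n$ in place of $n$ and sum over $k$,
using $\sum_{k\ge2}\pi_k(2/3)^k\le16/9$.

(b) Apply Proposition~\ref{prop:main} for $k\le m$, using
$\sum_{k=2}^m\pi_k(2/3)^{m-k}\le3$. The other values of $k$ contribute at most
$\P(m<N<\infty)$. Convergence follows by taking $m=\lfloor n/2\rfloor$.

(c) If $X$ is symmetric and not compound Poisson, its marginals have no
atoms~\cite[Thm~27.4]{Sato}. The signs of the $\xi_k$ are then independent fair
coins, so $\pi_k=2^{3-k}$ and $\P(N>n)\le2^{1-n}$. Hence
\[
\tv(\chi_n,\chi)\le2^{1-n}+720\,(2/3)^n\sum_{k\ge2}(3/4)^k\le1622\,(2/3)^n.
\]
For a general symmetric $X$, apply this to $X+sB$, where $B$ is an independent
Brownian motion, and let $s\downarrow0$. The first two coordinates of $\chi_n$ and
of $\chi$ converge a.s., and $\tv$ is lower semicontinuous under weak convergence.
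\end{proof}

\begin{rem}
The bound in~(b) is geometric under mild conditions. If
$\theta\le\P(X_t>0)\le1-\theta$ on $(0,1]$ for some $\theta>0$, then
$\P(N>m)\le(1-\theta)^{m-1}$. This covers non-monotone strictly stable processes
and all processes with a Brownian component. If instead $\P(X_t>0)$ or
$\P(X_t\le0)$ is $O(t^\theta)$ as $t\downarrow0$, then
$\P(m<N<\infty)=O(\sum_{k\ge m}\E\ell_k^\theta)=O((1+\theta)^{-m})$.
\end{rem}

\begin{rem}\label{rem:sharp}
Let $X$ be a standard Brownian motion and $M_n$ the second coordinate of $\chi_n$.
There is $c>0$ such that $\E[e^{-X_t^+}-e^{-\ov X_t}]\ge c\sqrt t$ for $t\le1$.
Conditioning on $\ell_1,\ldots,\ell_n$ and using Jensen's inequality gives
\[
\tv(\chi_n,\chi)\ge\E[e^{-M_n}-e^{-M_\infty}]
\ge c\,\E\Big[\sqrt{L_n}\,e^{-\sum_{k\le n}\sqrt{\ell_k}}\Big]\ge ce^{-4}(2/3)^n.
\]
The last step is Jensen's inequality under the probability measure
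$(3/2)^n\sqrt{L_n}\,d\P$, under which $\sqrt{\ell_k}$ has mean at most
$(3/4)^{k-1}$.
\end{rem}

\section{The Lower Bound on the Number of Increments}\label{sec:lower}

We begin with the standard way of comparing two runs of one algorithm. For later
use, we let the answers take values in any Polish space.

\begin{lem}\label{lem:couple}
Run an algorithm with the answer to the query $t$ drawn from a probability kernel
$Q_t$, and let $t_1,\ldots,t_K$ be its queries. Let $R\le\infty$. This run can be
coupled with the run for another kernel $Q'_t$ so that the seeds and the first
$K\wedge R$ answers agree, except with probability at most
$\E\sum_{i\le K\wedge R}\tv(Q_{t_i},Q'_{t_i})$.
\end{lem}

\begin{proof}
Use the same seed. While the answers agree, so do the queries, and we draw the next
answers from a maximal coupling. The first disagreement occurs at step $i$ with
probability at most $\E[1_{\{K\ge i\}}\tv(Q_{t_i},Q'_{t_i})]$.
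\end{proof}

We construct one process and, for each time scale $b^{-j}$, a perturbation of its
L\'evy measure. The perturbation changes the law of the supremum by order $b^{-2j}$.
It changes the law of $X_t$ that much only if $t$ is comparable to $b^{-j}$. An
accurate algorithm must therefore make queries at each of these scales.

Let $b\ge16$ be a multiple of $4$, to be fixed later. In this section $C\ge1$ denotes
absolute constants, in particular independent of $b$, and $\|\cdot\|$ is the total
variation norm of a signed measure. For $j\ge1$, let $q_j\in(j,2j]$ be the least
power of two exceeding $j$, and put
\[
\lambda_j=b^j,\qquad a_j=b^{-2j-2q_j},\qquad r_j=b^{-4q_j},\qquad
\omega_j=\frac\pi{2r_j}.
\]
Note that $q_i\le q_j$ for $i<q_j$, that $\lambda_{i+1}a_{i+1}\le\lambda_ia_i/b$ for
all $i$, and that $\lambda_ia_i=b^{-5q_j}$ for $i=q_j$. It follows that
\begin{equation}\label{eq:scales}
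a_i\in4r_j\Z\quad(i<q_j),\qquad
\sum_{i>j}\lambda_ia_i\le\frac{2\lambda_ja_j}b,\qquad
\omega_j\sum_{i\ge q_j}\lambda_ia_i\le\frac1b.
\end{equation}
Let $\delta_x$ be the unit mass at $x$, and put
$D_a=\frac12(\delta_a+\delta_{-a})-\delta_0$ and $\nabla_a=\delta_a-\delta_{-a}$.
Define
\[
\sigma_j=b^{-j}D_{a_j}*\nabla_{a_j}*\nabla_{r_j},\qquad
\nu=\sum_{i\ge1}\Big(\frac{\lambda_i}2(\delta_{a_i}+\delta_{-a_i})+|\sigma_i|\Big).
\]
The signed measure $\sigma_j$ is symmetric, has total mass zero, does not charge $0$
and satisfies $\|\sigma_j\|\le8b^{-j}$. For $u\in[0,1]$, the measure $\nu+u\sigma_j$
is an infinite symmetric L\'evy measure on $[-1,1]$ that integrates $|x|$. Let
$X^{j,u}$ be the driftless pure jump process with this L\'evy measure. The processes
in Theorem~\ref{thm:lower} are $X^{(j)}=X^{j,1}$ and $X^{(0)}=X^{j,0}$, the law of
the latter being the same for all $j$.

\begin{prop}\label{prop:hard}
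If $b$ is large enough, then for all $j\ge1$ and $t>0$,
\begin{gather}
\tv\big(X^{(j)}_t,X^{(0)}_t\big)
\le Cb^{-2j}\min\{b^jt,(b^jt)^{-1/2}\},\label{eq:marg}\\
\big|\E e^{\mathrm i\omega_j\ov X{}^{(j)}_1}-\E e^{\mathrm i\omega_j\ov X{}^{(0)}_1}\big|
\ge b^{-2j}.\label{eq:sup}
\end{gather}
\end{prop}

\begin{proof}
Fix $j$ and omit it from $\lambda_j,a_j,r_j,\omega_j,q_j,\sigma_j$. Let
$S,S^1,S^2,\ldots$ be independent simple symmetric random walks in continuous time
with jump rate one. We may write
\begin{equation}\label{eq:decomp}
X^{j,u}_t=\sum_{i\ge1}a_iS^i_{\lambda_it}+P^u_t,
\end{equation}
where $P^u$ is an independent compound Poisson process of rate
$\sum_i\|\sigma_i\|\le16/b$. Let $\mu^u_t$ and $p_t$ be the laws of $X^{j,u}_t$ and
$aS_{\lambda t}$, and put $\kappa_t=\sigma*p_t$. By~\eqref{eq:walk} in
Appendix~\ref{app},
\begin{equation}\label{eq:kappa}
\|\kappa_t\|\le Cb^{-j}(1+\lambda t)^{-3/2}.
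\end{equation}
Since $\sigma$ has mass zero, $\mu^u_t=\mu^0_t*\sum_{n\ge0}(tu\sigma)^{*n}/n!$.
Differentiating in $u$, and noting that $p_t$ is a convolution factor of $\mu_t^u$,
we get
\begin{equation}\label{eq:duhamel}
\mu^1_t-\mu^0_t=t\int_0^1\sigma*\mu^u_t\,du,\qquad
\|\mu^1_t-\mu^0_t\|\le t\|\kappa_t\|.
\end{equation}
Together with~\eqref{eq:kappa}, this proves~\eqref{eq:marg}.

To prove~\eqref{eq:sup}, define
$\varphi_u(t)=t^{-1}\int(e^{\mathrm i\omega x^+}-1)\mu^u_t(dx)$. The integrand
vanishes on $4r\Z$, is $\omega$-Lipschitz and has modulus at most $2$. Since
$\E|S_s|\le s$, relations~\eqref{eq:scales} and~\eqref{eq:decomp} give
\[
|\varphi_u(t)|\le\omega\sum_{i\ge q}\lambda_ia_i+\frac{32}b\le\frac{33}b.
\]
By~\eqref{eq:kappa}--\eqref{eq:duhamel} we also have
$\int_0^1|\varphi_1-\varphi_0|dt\le Cb^{-2j}$. Now use the
series~\eqref{eq:series} for the two characteristic functions in~\eqref{eq:sup}.
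Their $n$-th terms differ by at most
$(33/b)^{n-1}\int_0^1|\varphi_1-\varphi_0|dt/(n-1)!$. Summing over $n\ge2$ yields
\begin{equation}\label{eq:linear}
\bigg|\E e^{\mathrm i\omega\ov X{}^{(j)}_1}-\E e^{\mathrm i\omega\ov X{}^{(0)}_1}
-\int_0^1(\varphi_1-\varphi_0)dt\bigg|\le Cb^{-2j-1}.
\end{equation}

We estimate the imaginary part of the integral. Put
\[
G_t(v)=\int\sin(\omega(x+v)^+)\,\kappa_t(dx),\qquad
V_t^u=X^{j,u}_t-aS^j_{\lambda t}.
\]
Then~\eqref{eq:duhamel} gives
\begin{equation}\label{eq:im}
\operatorname{Im}(\varphi_1(t)-\varphi_0(t))=\int_0^1\E G_t(V^u_t)\,du.
\end{equation}
The function $G_t$ is bounded by $\|\kappa_t\|$ and is
$\omega\|\kappa_t\|$-Lipschitz. For $y\in4r\Z$ we have
\[
\sin(\omega(y+r)^+)-\sin(\omega(y-r)^+)=1+\sgn y,
\]
where $\sgn0=0$. Therefore, for $v\in4r\Z$,
\begin{equation}\label{eq:G}
G_t(v)=b^{-j}\int\big(\sgn(x+v+a)-\sgn(x+v-a)\big)(D_a*p_t)(dx).
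\end{equation}
Let $g(s)=\E[\sgn(S_s+1)-\sgn(S_s-1)]$. Then $g(0)=2$ and $0\le g(s)\le Cs^{-1/2}$
by~\eqref{eq:walk}. As convolution with $D_1$ generates $S$,
formula~\eqref{eq:G} gives $G_t(0)=b^{-j}g'(\lambda t)$. Hence
\begin{equation}\label{eq:mainterm}
\int_0^1G_t(0)dt=b^{-2j}(g(\lambda)-2)\le-b^{-2j}(2-Cb^{-1/2}).
\end{equation}

It remains to compare $\E G_t(V^u_t)$ with $G_t(0)$. Split $V^u_t$ as $V'+V''+V'''$,
where
\[
V'=\sum_{j<i<q}a_iS^i_{\lambda_it},\qquad
V''=\sum_{i\ge q}a_iS^i_{\lambda_it},\qquad
V'''=\sum_{i<j}a_iS^i_{\lambda_it}+P^u_t.
\]
We have $\P(V'''\ne0)\le3\lambda t/b$. By~\eqref{eq:scales} we also have
$\omega\E|V''|\le t/b$ and $\P(|V'|\ge a)\le2\lambda t/b$. The variable $V'$ is
symmetric and lies in $4r\Z$. If $y\in a\Z$ and $|v|<a$, then
$\sgn(y+v)+\sgn(y-v)=2\sgn y$. So~\eqref{eq:G} implies $G_t(v)+G_t(-v)=2G_t(0)$ for
$v\in4r\Z$ with $|v|<a$. Removing $V'''$, $V''$ and $V'$ in turn, we conclude that
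\[
|\E G_t(V^u_t)-G_t(0)|\le C\|\kappa_t\|\min\{1,\lambda t/b\}.
\]
By~\eqref{eq:kappa}, the integral of the right-hand side in $t$ is at most
\[
Cb^{-2j}\int_0^\infty s^{-3/2}\min\{1,s/b\}ds=4Cb^{-2j-1/2}.
\]
Combined with~\eqref{eq:linear}, \eqref{eq:im} and~\eqref{eq:mainterm}, this bounds
the left-hand side of~\eqref{eq:sup} from below by $b^{-2j}(2-Cb^{-1/2})$. Any
sufficiently large $b$ now gives~\eqref{eq:sup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $b$ as in Proposition~\ref{prop:hard} and put
$J=\lfloor\log(1/\ve)/(11\log b)\rfloor$. Let $\Xi_j$ be the output for $X^{(j)}$,
and let $t_1,\ldots,t_K$ be the queries made for $X^{(0)}$. Take $1\le j\le J$. The
functions $\cos(\omega_jx)/\omega_j$ and $\sin(\omega_jx)/\omega_j$ are admissible
in the definition of $\bl$. Since $\omega_j\le2b^{8j}$ and $\ve\le b^{-11j}$,
inequality~\eqref{eq:sup} yields
\[
\big|\E e^{\mathrm i\omega_j\Xi_j}-\E e^{\mathrm i\omega_j\Xi_0}\big|
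\ge b^{-2j}-4\omega_j\ve\ge\tfrac12b^{-2j}.
\]
The left-hand side is at most $2\tv(\Xi_j,\Xi_0)$. Lemma~\ref{lem:couple}
and~\eqref{eq:marg} therefore imply
\[
\E\sum_{i\le K}\min\{b^jt_i,(b^jt_i)^{-1/2}\}\ge\frac1{4C},\qquad1\le j\le J.
\]
All these inequalities concern the same run. For every $t>0$, two geometric series
give $\sum_j\min\{b^jt,(b^jt)^{-1/2}\}\le4$. Summing over $j$ we obtain
$\E K\ge J/(16C)$, as required.
\end{proof}

\begin{rem}\label{rem:halt}
For $\ve<1/2$, no increment algorithm halts a.s.\ and achieves
$\tv(\Xi,\ov X_1)\le\ve$ for \emph{all} L\'evy processes. Indeed, let $-X$ be a gamma
process and $B$ an independent Brownian motion. As $s\downarrow0$, the marginals of
$X+sB$ converge to those of $X$ in total variation. By Lemma~\ref{lem:couple}, so do
the outputs. However, the supremum of $X$ is zero and that of $X+sB$ is positive a.s.
\end{rem}

\section{Impossibility of Exact Simulation}\label{sec:exact}

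The discontinuity in Remark~\ref{rem:halt} does not occur for symmetric processes,
by Theorem~\ref{thm:tv}(c), so Theorem~\ref{thm:exact} needs another argument. We
use a process with large and small jumps, whose sizes come from a hidden rationally
independent set. An exact algorithm can then only return an integer combination of
its answers. It must choose this combination almost without regard to the small
jumps. As a result, it returns too often a value in which every small jump is
negative.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that such an algorithm exists. For $\Lambda>0$, let $Y$ be compound Poisson
with rate $\Lambda$ and centred normal jumps of variance $1/\Lambda$. We refer to
these as \emph{large} jumps. Call a run \emph{good} if it halts after at most $R$
queries, all in $[1/R,R]$, and every sampled increment contains a large jump. The
algorithm halts a.s.\ for a Brownian motion $B$. Moreover, $\tv(Y_t,B_t)\to0$
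uniformly in $t\ge1/R$ as $\Lambda\to\infty$. By Lemma~\ref{lem:couple}, we may fix
$R$, and then $\Lambda$, so that the run for $Y$ is good with probability greater
than $1/2$.

Let $Z$ be an independent compound Poisson process with standard normal jumps and
rate $\lambda=25(1+2\Lambda)^2$. Put $X^h=Y+hZ$ for $h\ge0$. For $c\in\Z$ define
\[
W_t(c)=\prod_{s\le t:\,\Delta Z_s\ne0}\big(1-\sgn(c\,\Delta Z_s)\big).
\]
The signs of the jumps are independent fair coins, so $\E W_t(c)=1$.

\emph{Step 1: the weight of the output.} Run the algorithm for $X^h$, producing the
$i$-th answer $x_i$ from an independent copy of $(Y,Z)$ with weights $W^i$. Let
$(c_1,\ldots,c_K)$ be the first vector, in a fixed enumeration of $\Z^K$, with
$\Xi=\sum_ic_ix_i$. If there is none, take the zero vector. Define
\[
W^*=1_{\{\text{the run is good}\}}\prod_{i\le K}W^i_{t_i}(c_i).
\]
If $h=0$, the run is independent of the copies of $Z$, so $\E W^*>1/2$. Fix
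$A<\infty$ such that, for $h=0$,
\begin{equation}\label{eq:out}
\E[W^*\wedge A]>1/2.
\end{equation}
Extend each answer by the list of signs of the jumps of $Z$. If the increment has no
large jump, replace the answer by a cemetery state and abandon the run. Then $W^*$
is a function of the seed and the first $K\wedge R$ extended answers. Given $Z$ and a
positive number of large jumps, $X^h_t$ is normal with mean $hZ_t$ and variance at
least $1/\Lambda$. Hence the laws of the extended answers converge in total
variation as $h\downarrow0$, for each $t$. By Lemma~\ref{lem:couple}, we may fix
$h>0$ for which~\eqref{eq:out} still holds.

\emph{Step 2: the weight of the supremum.} The jumps of $X^h$ have a symmetric
continuous law. By Sparre Andersen's theorem~\cite[Ch.~XII]{Feller}, their first $n$
partial sums are all negative with probability $\binom{2n}n4^{-n}\le(n+1)^{-1/2}$.
Averaging over the Poisson number of jumps and using Jensen's inequality gives
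$\P(\ov X{}^h_t=0)\le(\lambda t)^{-1/2}$.

Let $\tau$ be the first time $X^h$ attains its supremum on $[0,1]$. If $\tau>0$, then
$X^h$ jumps upwards at $\tau$. If this is a jump of $Z$, then $W_\tau(1)=0$. Thus
\[
W_\tau(1)\le1_{\{\ov X{}^h_1=0\}}+\sum_{s\le1:\,\Delta Y_s\ne0}
W_s(1)\,1_{\{X^h_t\le X^h_s\text{ for all }t\in[s,1]\}}.
\]
The strong Markov property at the jump times of $Y$, which are independent of $Z$,
now gives
\begin{equation}\label{eq:target}
\E W_\tau(1)\le\lambda^{-1/2}+\Lambda\int_0^1(\lambda(1-s))^{-1/2}ds
=\frac{1+2\Lambda}{\sqrt\lambda}=\frac15.
\end{equation}

\emph{Step 3: hidden jump sizes.} Let $\mathbf a\in(0,\infty)^{2m}$ have independent
coordinates. The first $m$ are distributed as the modulus of a jump of $Y$, and the
last $m$ as the modulus of a jump of $hZ$. Let $P$ be an independent process in
$\Z^{2m}$ whose coordinates are independent simple symmetric random walks, the first
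$m$ with rate $\Lambda/m$ and the others with rate $\lambda/m$. Given $\mathbf a$,
the process $X=\langle\mathbf a,P\rangle$ is symmetric and compound Poisson, so the
algorithm is exact for it. The answers are $x_i=\langle\mathbf a,z_i\rangle$, where
$z_i$ is the value at time $t_i$ of an independent copy of $P$. The vector
$\mathbf a$ is common to all queries. From now on, probabilities include the average
over $\mathbf a$.

The coordinates of $\mathbf a$ are a.s.\ rationally independent. Each number $y$ in
their integer span therefore equals $\langle\mathbf a,k(y)\rangle$ for a unique
$k(y)\in\Z^{2m}$. The supremum $\ov X_1$ lies in this span. By exactness, so does
$\Xi$ a.s., and
\begin{equation}\label{eq:exact}
\E\Psi(k(\Xi))=\E\Psi(k(\ov X_1)),\qquad\text{where}\quad
\Psi(k)=\prod_{l>m}(1-\sgn k_l)\ge0.
\end{equation}

We claim that $k(\Xi)$ lies a.s.\ in the real span of $z_1,\ldots,z_K$. Fix the seed,
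$n\ge0$ and deterministic vectors $k,y_1,\ldots,y_n\in\Z^{2m}$ with $k$ outside the
span of the $y_i$. On $\{K=n\}$, the output is a Borel function $F$ of the answers.
Choose a direction orthogonal to all $y_i$ but not to $k$. Each line in this
direction meets the set
\[
\big\{a\in\R^{2m}:\langle a,k\rangle
=F(\langle a,y_1\rangle,\ldots,\langle a,y_n\rangle)\big\}
\]
in at most one point, so the set is Lebesgue null. The vector $\mathbf a$ has a
density and is independent of the seed. A countable union over $n,k,y_1,\ldots,y_n$
proves the claim.

\emph{Step 4: the limit $m\to\infty$.} Reveal a coordinate of $\mathbf a$ only when a
jump first uses it. Until some coordinate is used twice, the jumps of $X$ are then
generated exactly like those of $X^h$, the first $m$ coordinates giving the large
jumps. Within a bounded total amount of sampled time, the probability of a repetition
tends to zero as $m\to\infty$.

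Apply this first to a path on $[0,1]$. Without repetitions,
$\Psi(k(\ov X_1))=\Psi(P_\tau)=W_\tau(1)$. In any case, $\Psi(P_\tau)\le2^H$, where
the number $H$ of small jumps is Poisson with mean $\lambda$. By~\eqref{eq:target} and
the Cauchy--Schwarz inequality,
\[
\limsup_{m\to\infty}\E\Psi(k(\ov X_1))\le1/5.
\]

Next consider a run, followed only as long as it can still be good. Its total sampled
time is at most $R^2$. In a good run without repetitions, the vectors $z_i$ are
nonzero, have disjoint supports and have entries in $\{-1,0,1\}$. By Step~3,
$k(\Xi)=\sum_ic_iz_i$, and the $c_i$ must be integers. Hence $\Xi=\sum_ic_ix_i$. The
$x_i$ are rationally independent, so these are the coefficients of Step~1, and
$\Psi(k(\Xi))=W^*$. As $\Psi\ge0$, inequality~\eqref{eq:out} yields
\[
\liminf_{m\to\infty}\E\Psi(k(\Xi))\ge1/2.
\]
The last two displays contradict~\eqref{eq:exact}.
\end{proof}

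\section{Applications}\label{sec:app}

Since the constant in Theorem~\ref{thm:tv}(a) is absolute, the bound can be applied
along a sequence of processes. It shows that the law of $\chi$ is continuous in total
variation as a function of the marginals, even when the laws of the paths are mutually
singular.

\begin{cor}\label{cor:cont}
Let $X,X^1,X^2,\ldots$ be L\'evy processes, with extremal vectors
$\chi,\chi^1,\chi^2,\ldots$ Assume that, for $X$, the point $0$ is regular for both
open half-lines. If $\tv(X^m_t,X_t)\to0$ for every $t\in(0,1]$, then
$\tv(\chi^m,\chi)\to0$.
\end{cor}

\begin{proof}
Let $t_1,\ldots,t_K$ be the queries of Algorithm~\ref{alg} for $X$, so that
$K<\infty$ a.s. Theorem~\ref{thm:tv}(a) and Lemma~\ref{lem:couple} give
\[
\tv(\chi^m,\chi)\le2\ve+\P(K>R)+\E\sum_{i\le K\wedge R}\tv(X^m_{t_i},X_{t_i}).
\]
Let $m\to\infty$, using dominated convergence, then $R\to\infty$ and $\ve\to0$.
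\end{proof}

Although sampling requires of order $\log(1/\ve)$ increments, barrier expectations can
be estimated without bias from five increments on average. The estimator below is the
randomisation of Rhee and Glynn~\cite{RG15}, applied to $\chi_n$ in~\cite{GMU22}. What
is new is the variance bound, which is free of the process and of the barrier.

\begin{cor}\label{cor:barrier}
Let $X$ be any symmetric L\'evy process and $f(y_1,y_2,y_3)=h(y_1)1_{\{y_2\le x\}}$,
where $x\ge0$ and $h$ is measurable with $|h|\le1$. Let $D$ be independent of
everything else, with $\P(D=n)=p_n=\frac14(\frac34)^n$ for $n\ge0$. Then
\[
f(\chi_0)+\big(f(\chi_{D+1})-f(\chi_D)\big)/p_D
\]
has mean $\E f(\chi)$ and variance bounded by an absolute constant. It is computed from
$D+2$ increments, and $\E[D+2]=5$.
\end{cor}

\begin{proof}
The first coordinate of $\chi_n$ is $X_1$ for all $n$, and the second, $M_n$, is
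non-decreasing in $n$. By Theorem~\ref{thm:tv}(c),
\[
\P(f(\chi_{n+1})\ne f(\chi_n))\le\P(M_n\le x)-\P(\ov X_1\le x)\le1700\,(2/3)^n.
\]
The mean is thus an absolutely convergent telescoping series, with sum
$\lim_n\E f(\chi_n)=\E f(\chi)$. The second moment of the correction term is at most
$6800\sum_{n\ge0}(8/9)^n$.
\end{proof}

\appendix
\section{Two classical facts}\label{app}

Let $S$ be a simple symmetric random walk in continuous time with jump rate one. For
an absolute constant $C$ and all $s>0$,
\begin{equation}\label{eq:walk}
\max_k\P(S_s=k)\le Cs^{-1/2},\qquad
\|D_1*\nabla_1*\P(S_s\in\cdot)\|\le C(1+s)^{-3/2}.
\end{equation}
To see this, let $\Pi$ be the Poisson law with mean $s/6$, so that $\Pi^{*3}$ is a
convolution factor of the law of $S_s$. Unimodality and Stirling's formula give
$\|(\delta_1-\delta_0)*\Pi\|=2\max_k\Pi(\{k\})\le Cs^{-1/2}$. This implies the first
bound. The second follows from
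$D_1*\nabla_1=\frac12(\delta_1-\delta_0)^{*3}*(\delta_{-1}+\delta_{-2})$ for $s\ge1$,
and is trivial for $s<1$.

Now let $X$ be any L\'evy process, $\omega\in\R$ and
$\varphi(t)=t^{-1}(\E e^{\mathrm i\omega X_t^+}-1)$. The Wiener--Hopf factorisation
(see~\cite[Sec.~45]{Sato} or~\cite[Sec.~2.2]{GM22}) states that
\[
\theta\int_0^\infty e^{-\theta T}\,\E e^{\mathrm i\omega\ov X_T}dT
=\exp\bigg(\int_0^\infty e^{-\theta t}\varphi(t)dt\bigg),\qquad\theta>0.
\]
If $\varphi$ is bounded, it follows that
\begin{equation}\label{eq:series}
\E e^{\mathrm i\omega\ov X_T}=1+\sum_{n\ge1}\frac1{n!}
\int_{\substack{t_1,\ldots,t_n>0\\t_1+\cdots+t_n\le T}}
\varphi(t_1)\cdots\varphi(t_n)\,dt_1\cdots dt_n,\qquad T>0.
\end{equation}
Indeed, both sides are right-continuous in $T$, and by Fubini's theorem they have the
same Laplace transform.

\end{document}
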